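# The likelihood of a fast hidden diffusion: Gaussian limits and efficient estimation at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion with correlation time $\delta$ is observed in white noise during a time $T$. Averaging retains only the stationary mean of the signal, so it says nothing about parameters that leave this mean unchanged. We determine the information in the data when $\delta\downarrow0$ and $T$ grows at most like an arbitrary power of $1/\delta$. For every rapidly mixing signal with finite moments, the likelihood behaves as if the cumulant functions of the signal were observed in independent white noises. A parameter that first enters the $k$th cumulant can be estimated consistently if and only if $T\delta^{k-1}\to\infty$. The optimal rate is then $(T\delta^{k-1})^{1/2}$, and the Fisher information is explicit. The exact maximum likelihood estimator attains this bound. So does the maximizer of a reduced likelihood of order $k$, which requires no filtering. The proofs rest on a localization of the nonlinear filter that is accurate to every power of $\delta$.

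**Keywords.** Nonlinear filtering, homogenization, cumulants, local asymptotic normality, maximum likelihood estimation.

**Subject classifications.** 93E11, 62M05, 62F12, 62B15.

## 1. Introduction

We study inference for an ergodic diffusion $X^\delta$ that moves on a time scale $\delta\ll1$ and is seen only through $dY^\delta_t=h_\theta(X^\delta_t)\,dt+dW_t$, $t\le T$. As $\delta\downarrow0$, the signal averages to its stationary mean $\bar h_\theta$. Papanicolaou and Spiliopoulos (2014) proposed to estimate $\theta$ from the likelihood of the averaged model. For fixed $T$, bounded $h_\theta$ and a generator with an orthonormal eigenbasis, they proved a central limit theorem for the error in the log-likelihood. They also showed that the estimator is asymptotically normal when $\theta\mapsto\bar h_\theta$ is one-to-one and $\delta\downarrow0$ before $T\to\infty$.

Several basic questions remained. How long may the record be before the averaged model is detectably wrong? Can one estimate what averaging erases, such as the variance and relaxation rate of the fast process? What is the best possible accuracy, and must one run a nonlinear filter to attain it?

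We answer these questions for all horizons that are polynomial in $1/\delta$. Let $c_k$ and $c_k'$ be the stationary cumulant functions of order $k$ of two signals. Up to a negligible error, the log-likelihood ratio is normal with mean $-D^2/2$ and variance
$$D^2=\sum_{k}T\delta^{k-1}\,\|c_k'-c_k\|_{L^2}^2. \tag{1.1}$$
This holds uniformly over a nonparametric class of mixing signals, which need not be bounded or Markov (Theorem 3.2 and Corollary 3.3). For diffusions it gives local asymptotic normality with one rate for each cumulant order. It also gives efficiency of the exact maximum likelihood estimator (MLE) and of an explicit filter-free estimator (Theorem 4.3). The estimator of Papanicolaou and Spiliopoulos is the first member of this filter-free family.

Homogenization of filters on a fixed time interval is treated by Kushner (1990) and Imkeller et al. (2013), among others. Papanicolaou and Spiliopoulos (2017) add a hidden slow component to the estimation problem, again letting $\delta\downarrow0$ first. With a single time scale, Chigansky (2009) analyzes the MLE for finite-state signals, and Ekren and Nadtochiy (2024) prove its consistency for diffusions on a torus. These results do not cover our regime, in which the information degenerates at different speeds in different directions.

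After a change of time, our problem is one of low signal-to-noise ratio. For *independent* samples it is well known that the first distinguishing moment governs such problems; see Bandeira, Niles-Weed and Rigollet (2020) and Katsevich and Bandeira (2023). The layered structure of the Fisher information in that setting is due to Fan et al. (2024). Balanov, Bendory and Edidin (2026a, 2026b) extend it and show that moment estimators are nearly efficient. These works are the closest antecedents of ours. For one dependent record, Abraham et al. (2025) obtain upper bounds on sample complexity by comparison with an independent model. For Gaussian time series at fixed signal strength, Golubev, Nussbaum and Zhou (2010) prove an equivalence with white noise.

The obstacle here is that the likelihood of one trajectory does not factorize, and the total signal energy is of order $T$. Cutting the record into blocks and treating them as independent creates errors that can exceed the effects of high order. We show instead that the optimal filter depends, up to an error smaller than every power of $\delta$, only on a short window of past data. On that window the multiple integral expansion of the filter (Ocone, 1983) converges rapidly. The localization uses the duplication device of high-temperature expansions, as in von Dreifus, Klein and Perez (1995).

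Section 2 formulates the problem. Section 3 contains the results on the filter and the likelihood, and Section 4 applies them to estimation. Examples are in Section 5 and conclusions in Section 6. Auxiliary proofs are in Appendices A, B and C.

## 2. Formulation of the Problem and Preliminary Results

Let $W$ and $B$ be independent Wiener processes in $\mathbb R^n$ and $\mathbb R^m$. For $0\le t\le T$, consider
$$\begin{aligned}
dY^\delta_t&=h_\theta(X^\delta_t)\,dt+dW_t,\qquad Y_0^\delta=0, &&\text{(observed)}\\
dX^\delta_t&=\delta^{-1}b_\theta(X^\delta_t)\,dt+\delta^{-1/2}\sigma_\theta(X^\delta_t)\,dB_t. &&\text{(hidden)}
\end{aligned}\tag{2.1}$$
The parameter ranges over a compact box $\Theta\subset\mathbb R^d$, and its true value is $\alpha$. Put
$$\varepsilon=\sqrt\delta,\qquad L=T/\delta,\qquad X_s=X^\delta_{\delta s},\qquad Y_s=\varepsilon^{-1}Y^\delta_{\delta s}.$$
After rescaling the Wiener processes, $X$ solves the hidden equation with $\delta=1$, and
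$$dY_s=\varepsilon H_s\,ds+dW_s,\qquad 0\le s\le L, \tag{2.2}$$
with $H_s=h_\theta(X_s)$. Throughout, $K\ge1$ is an arbitrary fixed integer, $\delta\downarrow0$, and
$$1\le T\le\delta^{1-K},\qquad\text{that is,}\qquad \varepsilon^{-2}\le L\le\varepsilon^{-2K}. \tag{2.3}$$

### 2.1. Notation and Assumptions

Section 3 concerns (2.2) with a general signal. Write
$$\mathfrak a(\mathcal F,\mathcal G)=\sup_{A\in\mathcal F,\,A'\in\mathcal G}|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|$$
for the strong mixing coefficient. Fix finite constants $M_q$, $q\ge1$.

**Condition 2.1.** A right-continuous process $H$ in $\mathbb R^n$, independent of $W$, belongs to the class $\mathcal H$ if, for all $q\ge1$, $s\ge0$ and $r>0$,
$$\Big\|\sup_{s\le v\le s+1}|H_v|\Big\|_q\le M_q,\qquad \mathfrak a\big(\sigma(H_v:v\le s),\,\sigma(H_v:v\ge s+r)\big)\le M_q\,r^{-q}.$$

Section 4 concerns diffusions that satisfy the following.

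**Condition 2.2.**

1. The functions $b_\theta,\sigma_\theta,h_\theta$ are Lipschitz in $x$, uniformly in $\theta$. They are Lipschitz in $\theta$ with constant $C(1+|x|)$. The matrices $\sigma_\theta$ and $\sigma_\theta^{-1}$ are uniformly bounded.
2. There are invariant laws $\mu_\theta$, and for every $q$ there are $C,q'$ such that, for all $\theta,x,s$,
$$\mathbb E_{\theta,x}|X_s|^q\le C(1+|x|^{q'}),\qquad \|\mathbb P_{\theta,x}(X_s\in\cdot)-\mu_\theta\|_{TV}\le C(1+|x|^{q'})(1+s)^{-q}.$$
3. $X_0$ is independent of $(B,W)$. Its law does not depend on $\theta$ and has all moments.

Given part 1, part 2 follows from the recurrence condition $\sup_\theta b_\theta(x)\cdot x\to-\infty$ as $|x|\to\infty$ (Veretennikov, 1997; Pardoux and Veretennikov, 2001). We also allow periodic coefficients, with $X$ viewed on a torus, where part 2 is automatic.

Let $H^\theta=h_\theta(X)$, and let $\bar H^\theta$ be its stationary version. By Condition 2.2, the Markov property and the usual maximal inequality for stochastic differential equations, all these processes lie in one class $\mathcal H$.

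Constants never depend on $\varepsilon$, on $L$, or on the choice of signals in $\mathcal H$. A quantity is $O(\varepsilon^\infty)$ if it is at most $C_N\varepsilon^N$ for every $N$. An event has *overwhelming probability* if its complement has probability $O(\varepsilon^\infty)$.

We use a window of length $R=\varepsilon^{-\eta}$. We write $\xi\prec a$, or $\xi=O_\prec(a)$, if
$$\|\xi\|_p\le C_pR^\beta a\qquad\text{for all }p<\infty,$$
where $\beta$ depends only on $K$. Finitely many exponents $\beta$ occur below. We fix $\eta\in(0,1/3]$ with $\beta\eta\le1/4$ for all of them. By Markov's inequality, $\xi\prec\varepsilon a$ then implies $|\xi|\le\frac12\sqrt\varepsilon\,a$ with overwhelming probability.

We need two facts on mixing. First, if $\xi$ and $\xi'$ are measurable with respect to $\mathcal F$ and $\mathcal G$, then
$$|\operatorname{Cov}(\xi,\xi')|\le C\,\mathfrak a(\mathcal F,\mathcal G)^{1/2}\|\xi\|_4\|\xi'\|_4. \tag{2.4}$$
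Second, the mixing coefficient of a family of independent processes is at most the sum of their coefficients. See Doukhan (1994) and Bradley (2005).

### 2.2. Cumulants and Iterated Integrals

Let
$$\mathsf S_k=\{L\ge s_1>\dots>s_k\ge0\},\qquad \mathsf B_k=\{s\in\mathsf S_k:s_1-s_k\le R\}.$$
For $s\in\mathsf S_k$, let $\mathsf m_k(s)=\mathbb E[H_{s_1}\otimes\dots\otimes H_{s_k}]$, and let $\kappa_k(s)$ be the corresponding joint cumulant tensor. For each $k$ both are bounded uniformly over $\mathcal H$, and for every $q$,
$$|\kappa_k(s)|\le C_q(1+s_1-s_k)^{-q}. \tag{2.5}$$
Indeed, by (2.4) all moments nearly factorize across the largest gap between the times, and a joint cumulant of two independent groups vanishes.

For a tensor-valued $f\in L^2(\mathsf S_k)$, define the iterated Itô integral
$$J^Y_k(f)=\int_{\mathsf S_k}f(s)\cdot dY_{s_1}\otimes\dots\otimes dY_{s_k}.$$
We set $J_0(f)=f$ and define $J_k^W$ in the same way. The maps $J_k^W$ are isometries with mutually orthogonal ranges, and for $p\ge2$,
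$$\|J^W_k(f)\|_p\le(p-1)^{k/2}\|f\| \tag{2.6}$$
(Janson, 1997). Suppose that $f$ is supported in $I^k$ for an interval $I$, and put $\lambda=\varepsilon\|H\|_{L^2(I)}$. Substitute (2.2), condition on $H$, and apply Cauchy–Schwarz to the variables integrated against $H$. This gives
$$\begin{gathered}
\mathbb E[J_k^Y(f)\mid H]=\varepsilon^k\langle f,H^{\otimes k}\rangle,\\
\mathbb E\big[|J_k^Y(f)-J_k^W(f)|^p\mid H\big]^{1/p}\le C_p\,\lambda(1+\lambda)^{k-1}\|f\|.
\end{gathered}\tag{2.7}$$

For a second signal $H'$ we use primes, and we write $\Delta\kappa_k=\kappa_k'-\kappa_k$, and similarly for other quantities. The two central objects are
$$D_j^2=\sum_{k\le j}\varepsilon^{2k}\|\Delta\kappa_k\|^2_{L^2(\mathsf S_k)},\qquad \mathcal Z_j=\sum_{k\le j}\varepsilon^kJ_k^W(\Delta\kappa_k). \tag{2.8}$$
Note that $\mathbb E\mathcal Z_j^2=D_j^2$.

### 2.3. Filtering Identities

Let $\mathbb P^*$ be Wiener measure and $\mathbb P_H$ the law of $Y$ on $[0,L]$. These measures are equivalent. Let $\mathcal Y_t=\sigma(Y_s:s\le t)$ and $\pi_t=\mathbb E[H_t\mid\mathcal Y_t]$. Then $Y_t-\varepsilon\int_0^t\pi_s\,ds$ is a Wiener process, and the likelihood is
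$$\Lambda_H=\frac{d\mathbb P_H}{d\mathbb P^*}=\exp\Big(\varepsilon\int_0^L\pi_t\cdot dY_t-\frac{\varepsilon^2}2\int_0^L|\pi_t|^2dt\Big) \tag{2.9}$$
(Liptser and Shiryaev, 2001, Chapter 7).

## 3. Asymptotics of the Filter and of the Likelihood

### 3.1. Localization and Expansion of the Filter

Let $I_t=[(t-R)^+,t]$. Let $F_t$ be the conditional expectation of $H_t$ given the increments of $Y$ on $I_t$, chosen as a progressively measurable functional of $Y$. Let $\tilde\Lambda_H$ be (2.9) with $F$ in place of $\pi$. If $|H|\le R$, then $|F|\le R$, and $\tilde\Lambda_H$ is a probability density.

Write $\|\cdot\|_t$ for the $L^2$ norm with all free variables ordered and restricted to $I_t$. For $H,H'\in\mathcal H$, put
$$w_t^2=\sum_{k\le K}\varepsilon^{2k}\big(\|\Delta\kappa_k(t,\cdot)\|_t^2+\|\Delta\kappa_k\|_t^2\big),\qquad g_t=\sum_{k\le K}\varepsilon^kJ^W_{k-1}\big(\Delta\kappa_k(t,\cdot)\big),$$
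where the integrals in $g_t$ are restricted to $I_t$. Boundedness of the cumulants, Fubini's theorem and (2.6) give
$$w_t\prec\varepsilon,\qquad \int_0^Lw_t^2\,dt\le2R\,D_K^2,\qquad \|g_t\|_p\le C_pw_t. \tag{3.1}$$
By the moment–cumulant formula, $\Delta\mathsf m_k-\Delta\kappa_k$ is a finite sum of terms, each consisting of one factor $\Delta\kappa_i$ with $i<k$ multiplied by bounded factors. Hence, for $k\le K$,
$$\varepsilon^k\|(\Delta\mathsf m_k-\Delta\kappa_k)(t,\cdot)\|_t\prec\varepsilon w_t,\qquad \varepsilon^k\|\Delta\mathsf m_k\|_t\prec w_t. \tag{3.2}$$

**Theorem 3.1.** *Let $H,H'\in\mathcal H$ be bounded by $R$, and let $Y$ be generated by $H$. Uniformly in $t\le L$:*

1. *$\mathbb E|\pi_t-F_t|^2=O(\varepsilon^\infty)$. Consequently $\int|\Lambda_H-\tilde\Lambda_H|\,d\mathbb P^*=O(\varepsilon^\infty)$.*
2. *$\varepsilon(F_t'-F_t)=g_t+O_\prec\big(\varepsilon(w_t+\varepsilon^K)\big)$.*

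The proof is in Appendix A.

### 3.2. Gaussian Approximation of the Likelihood

Define the *reduced log-likelihood of order $j$* by
$$\bar\rho_j(H)=\sum_{k\le j}\Big[\varepsilon^kJ_k^Y(\mathsf m_k\mathbf 1_{\mathsf B_k})-\frac{\varepsilon^{2k}}2\|\mathsf m_k\mathbf 1_{\mathsf B_k}\|^2\Big]. \tag{3.3}$$
It is a polynomial in the data and involves only the first $j$ moment functions of the signal. For a stationary signal with mean $\bar h$,
$$\bar\rho_1=\bar h\cdot Y_T^\delta-\tfrac12|\bar h|^2T,$$
which is the log-likelihood of the averaged model.

**Theorem 3.2 (Likelihood expansion).** *Assume (2.3). Let $H,H'\in\mathcal H$, and let $Y$ be generated by $H$. The following hold with overwhelming probability, uniformly in $H$ and $H'$.*

1. *The exact likelihood ratio satisfies*
$$\frac{\Lambda_{H'}}{\Lambda_H}=\exp\Big(\mathcal Z_K-\frac12D_K^2+\mathcal E\Big)+\mathcal E',\qquad |\mathcal E|\le\sqrt\varepsilon\,(1+D_K^2),\quad|\mathcal E'|\le\varepsilon.$$
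2. *For every $j\le K$,*
$$\Big|\bar\rho_j(H')-\bar\rho_j(H)-\mathcal Z_j+\frac12D_j^2\Big|\le\sqrt\varepsilon\,(1+D_j^2).$$

Let $\mathbb G_H$ be the Gaussian experiment in which, for each $k\le K$, the function $\varepsilon^k\kappa_k$ is observed on $\mathsf S_k$ in an independent standard white noise. In the original time variable, this means observing the cumulant functions of the actual signal $t\mapsto H_{t/\delta}$ in standard white noise.

**Corollary 3.3 (Gaussian equivalence).** *Assume (2.3) and fix $N$. The Le Cam distance between $(\mathbb P_{H^i})_{i\le N}$ and $(\mathbb G_{H^i})_{i\le N}$ tends to zero, uniformly over $H^1,\dots,H^N\in\mathcal H$. In particular, with $\Phi$ the standard normal distribution function,*
$$\sup_{H,H'\in\mathcal H}\Big|\,\|\mathbb P_H-\mathbb P_{H'}\|_{TV}-\big(2\Phi(D_K/2)-1\big)\Big|\longrightarrow0.$$

**Proof of Theorem 3.2.**

*Step 1: truncation.* Replace $H$ by $H\min(1,R/|H|)$, and do the same for $H'$. The new signals belong to $\mathcal H$. By Condition 2.1 they coincide with the old ones on $[0,L]$ with overwhelming probability.

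The likelihoods therefore change by $O(\varepsilon^\infty)$ in $L^1(\mathbb P^*)$. Moments and cumulants change by $O(\varepsilon^\infty)$ uniformly. Since $L$ is polynomial in $1/\varepsilon$, (2.6) and (2.7) show that $D_j$, $\mathcal Z_j$ and the functionals $\bar\rho_j$ change by $O(\varepsilon^\infty)$ in every $L^p$.

Let $\tilde\Lambda,\tilde\Lambda'$ be the localized likelihoods of the truncated signals. For the original signals, Theorem 3.1(1) gives
$$\mathbb E_H\,\frac{|\Lambda_H-\tilde\Lambda|+|\Lambda_{H'}-\tilde\Lambda'|}{\Lambda_H}=\int\big(|\Lambda_H-\tilde\Lambda|+|\Lambda_{H'}-\tilde\Lambda'|\big)\,d\mathbb P^*=O(\varepsilon^\infty).$$
Thus, with overwhelming probability,
$$\Lambda_{H'}/\Lambda_H=(1+O(\varepsilon^2))\,\tilde\Lambda'/\tilde\Lambda+O(\varepsilon^2).$$
From now on we may assume $|H|,|H'|\le R$. It suffices to prove both expansions with errors $O_\prec(\varepsilon(1+D_j^2))$, with $\log(\tilde\Lambda'/\tilde\Lambda)$ in the role of the log-likelihood ratio.

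*Step 2: the localized likelihood.* Put $a_t=\varepsilon(F'_t-F_t)$. Then
$$\log\frac{\tilde\Lambda'}{\tilde\Lambda}=\int_0^La_t\cdot dW_t+\varepsilon\int_0^La_t\cdot(H_t-F_t)\,dt-\frac12\int_0^L|a_t|^2dt. \tag{3.4}$$
We use Theorem 3.1(2), the bounds (3.1), and $L\varepsilon^{2K}\le1$. In particular, $a_t\prec w_t+\varepsilon^K$.

For the first term, the Burkholder–Davis–Gundy and Minkowski inequalities give
$$\int_0^L(a_t-g_t)\cdot dW_t\prec\varepsilon\Big(\int_0^L(w_t+\varepsilon^K)^2dt\Big)^{1/2}\prec\varepsilon(1+D_K).$$
Moreover, $\int g\cdot dW$ is $\mathcal Z_K$ with its kernels restricted to $\mathsf B_k$. By (2.5), this restriction changes $\mathcal Z_K$ and $D_K^2$ by $O(\varepsilon^\infty)$.

In the second term, $a_t$ is a function of the increments of $Y$ on $I_t$. The integrand therefore has mean zero, by the definition of $F_t$. It is also $O_\prec(w_t+\varepsilon^K)$, so Lemma B.1 shows that this term is $O_\prec(\varepsilon(1+D_K))$.

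In the third term,
$$\int_0^L(|a_t|^2-|g_t|^2)\,dt\prec\varepsilon(1+D_K^2),\qquad \mathbb E\int_0^L|g_t|^2dt=D_K^2+O(\varepsilon^\infty).$$
By Lemma B.1 and (3.1),
$$\int_0^L\big(|g_t|^2-\mathbb E|g_t|^2\big)dt\prec\Big(\int_0^Lw_t^4\,dt\Big)^{1/2}+\varepsilon\prec\varepsilon(1+D_K). \tag{3.5}$$
Inserting these estimates in (3.4) proves part 1.

*Step 3: the reduced likelihood.* Let $f_k=\varepsilon^k\Delta\mathsf m_k\mathbf 1_{\mathsf B_k}$. By (2.7), $\mathbb EJ_k^Y(f_k)=\varepsilon^k\langle f_k,\mathsf m_k\rangle$. Therefore
$$\bar\rho_j(H')-\bar\rho_j(H)=\sum_{k\le j}\Big[J_k^Y(f_k)-\mathbb EJ_k^Y(f_k)-\frac12\|f_k\|^2\Big].$$
With $\psi_t=J^Y_{k-1}(f_k(t,\cdot))$, we have
$$J_k^Y(f_k)=\int_0^L\psi_t\cdot dW_t+\varepsilon\int_0^L\psi_t\cdot H_t\,dt.$$
The first integral is centered. By (2.7), applied on $I_t$, it equals $J_k^W(f_k)+O_\prec(\varepsilon\|f_k\|)$. By Lemma B.1, the second term differs from its mean by $O_\prec(\varepsilon(1+\|f_k\|))$.

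Finally, apply (3.1) and (3.2) with $j$ in place of $K$, and use (2.5). This gives $\|f_k-\varepsilon^k\Delta\kappa_k\|\prec\varepsilon(1+D_j)$. Part 2 follows from (2.6). ∎

**Proof of Corollary 3.3.** It suffices to consider sequences along which all distances $D_K(H^i,H^l)$ converge in $[0,\infty]$. Fix $i$, and let $Y$ be generated by $H^i$. If $D_K(H^i,H^l)\to\infty$, then $\Lambda_{H^l}/\Lambda_{H^i}\to0$ in probability, by Theorem 3.2 and $\|\mathcal Z_K\|_2=D_K$.

Consider a linear combination of the variables $\mathcal Z_K(H^i,H^l)$ over the remaining indices $l$. It equals $\int\hat g\cdot dW+o_P(1)$, where $\hat g$ is the same combination of the processes $g$. The argument for (3.5) shows that $\int|\hat g|^2dt$ differs from its mean by $o_P(1)$. By the martingale central limit theorem, these variables are jointly asymptotically normal. Their covariances are the inner products associated with (2.8), which converge by polarization.

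Under each $\mathbb P_{H^i}$, the vector of likelihood ratios thus has the same limit law as in the Gaussian experiment. For finite parameter sets this is equivalent to convergence in Le Cam distance (Le Cam and Yang, 2000). The last assertion is the case $N=2$. ∎

## 4. Statistical Inference

Assume Condition 2.2. Write $\Lambda_\theta=\Lambda_{H^\theta}$, $\mathbb P_\theta=\mathbb P_{H^\theta}$ and $\bar\rho_j(\theta)=\bar\rho_j(\bar H^\theta)$. Let $\mathbb H_k$ be the $L^2$ space of tensor-valued functions on $\{0<\tau_2<\dots<\tau_k\}$, with $\mathbb H_1=\mathbb R^n$. Define
$$c_k^\theta(\tau_2,\dots,\tau_k)=\operatorname{cum}\big(\bar H^\theta_0,\bar H^\theta_{-\tau_2},\dots,\bar H^\theta_{-\tau_k}\big),\qquad r_k=\varepsilon^k\sqrt L=(T\delta^{k-1})^{1/2}.$$
Thus $c_1^\theta=\bar h_\theta$, and $c_2^\theta$ is the autocovariance function.

For $f\in\mathbb H_k$, put
$$f^\uparrow(s)=f(s_1-s_2,\dots,s_1-s_k),\qquad G_k(f)=L^{-1/2}J_k^W(f^\uparrow).$$
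Then $\|f^\uparrow\|^2=\int(L-\tau_k)^+|f|^2$, so $\|G_k(f)\|_p\le C_p\|f\|$.

By Condition 2.2, the cumulants of $H^\theta$ and $\bar H^\theta$ differ by at most $C_q(1+s_k)^{-q}$. Together with (2.5), this bounds their distance in $L^2(\mathsf S_k)$ by a constant. Also, $\int\tau_k|c_k^\theta|^2\le C$ by (2.5). Hence, for $H=H^\alpha$ and $H'\in\{H^\theta,\bar H^\theta\}$,
$$\begin{gathered}
\Big|D_j-\Big(\sum_{k\le j}r_k^2\|c_k^\theta-c_k^\alpha\|^2\Big)^{1/2}\Big|\le C\varepsilon,\\
\Big\|\mathcal Z_j-\sum_{k\le j}r_kG_k(c_k^\theta-c_k^\alpha)\Big\|_p\le C_p\varepsilon.
\end{gathered}\tag{4.1}$$
This is the precise form of (1.1).

By Lemma C.1 and Kolmogorov's criterion, $\theta\mapsto\Lambda_\theta$ has a continuous version. Let $\hat\theta$ be any measurable maximizer over $\Theta$. Our first result needs neither identifiability nor differentiability.

**Proposition 4.1.** *Assume (2.3) and Condition 2.2. Under $\mathbb P_\alpha$, for every $\nu>0$ and $k\le K$,*
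$$r_k\|c_k^{\hat\theta}-c_k^\alpha\|=O_P(\delta^{-\nu}).$$

**Proof.** Let $\mathcal L(\theta)=\Lambda_\theta/\Lambda_\alpha$. By Lemma C.1,
$$\mathbb E_\alpha\big|\mathcal L(\theta)^{1/p}-\mathcal L(\theta')^{1/p}\big|^p\le C_p\big(L|\theta-\theta'|\big)^{p/2}.$$
Take $p>4d$. By Kolmogorov's criterion, $\mathcal L^{1/p}$ is Hölder continuous of order $1/4$, with constant $O_P(\sqrt L)$.

Choose a product grid $\Theta^\circ\subset\Theta$ that contains $\alpha$ and has mesh $\varepsilon^A$, where $A>4K$ is a large constant. Its cardinality is polynomial in $1/\varepsilon$. Let $\theta^\circ$ be a grid point nearest to $\hat\theta$. Since $\mathcal L(\hat\theta)\ge1$,
$$\mathcal L(\theta^\circ)\ge(1-o_P(1))\max_\Theta\mathcal L\ge1-o_P(1). \tag{4.2}$$

By a union bound, with probability tending to one, Theorem 3.2(1) holds at every grid point. By (2.6), so does the inequality $|\mathcal Z_K|\le\delta^{-\nu}D_K$. Then (4.2) forces $D_K(H^\alpha,H^{\theta^\circ})=O_P(\delta^{-\nu})$.

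Lemma C.1 with $p=2$ shows that $\|\mathbb P_\theta-\mathbb P_{\theta'}\|_{TV}\to0$ uniformly over $|\theta-\theta'|\le C\varepsilon^A$. By Corollary 3.3, $D_K(H^{\theta^\circ},H^{\hat\theta})\to0$. The triangle inequality and (4.1) finish the proof. ∎

To obtain exact limits, we sort the coordinates of $\theta$ by the first cumulant that they affect.

**Condition 4.2.** The box is a product $\Theta=\Theta_1\times\dots\times\Theta_K$, with $\Theta_k\subset\mathbb R^{d_k}$ and $d_k\ge0$. The point $\alpha$ is interior. For each $k\le K$:

1. The map $\theta\mapsto c_k^\theta\in\mathbb H_k$ is $C^2$ and depends only on $(\theta_1,\dots,\theta_k)$.
2. The map $\gamma_k(\theta_k)=c_k^{(\alpha_1,\dots,\alpha_{k-1},\theta_k)}-c_k^\alpha$ vanishes only at $\alpha_k$, and the matrix
$$\mathcal I_k=\big(\langle\partial_i\gamma_k(\alpha_k),\partial_l\gamma_k(\alpha_k)\rangle_{\mathbb H_k}\big)_{i,l\le d_k}$$
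is nonsingular.

**Remark 1.** Locally, this structure is generic. Suppose that the maps $c_k$ are $C^2$. The ranks of the differentials of $(c_1,\dots,c_k)$, $k\le K$, are lower semicontinuous, so they are locally constant on a dense open set. Near any point of that set, the constant rank theorem gives coordinates as in Condition 4.2, after fixing those coordinates on which none of $c_1,\dots,c_K$ depends.

Let $\bar\theta^{(j)}$ be a measurable maximizer of $\bar\rho_j$, which depends only on $(\theta_1,\dots,\theta_j)$. The proof below shows that $\bar\rho_j$ has a continuous version. Put
$$V_k=G_k(\nabla\gamma_k(\alpha_k)),\qquad \mathcal K=\{k:d_k\ge1,\ r_k\to\infty\}.$$

**Theorem 4.3 (Efficient estimation at all orders).** *Assume (2.3) and Conditions 2.2 and 4.2. Under $\mathbb P_\alpha$ the following hold.*

1. *The vectors $V_k$ converge jointly in law to independent $N(0,\mathcal I_k)$ vectors. Fix $u_k\in\mathbb R^{d_k}$ for $k\in\mathcal K$. Let $\theta_k=\alpha_k+u_k/r_k$ for these $k$, and $\theta_k=\alpha_k$ otherwise. Then*
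$$\log\frac{\Lambda_\theta}{\Lambda_\alpha}=\sum_{k\in\mathcal K}\Big(u_k\cdot V_k-\frac12u_k\cdot\mathcal I_ku_k\Big)+o_P(1).$$
2. *For $k\in\mathcal K$ and $k\le j\le K$,*
$$r_k(\hat\theta_k-\alpha_k)=\mathcal I_k^{-1}V_k+o_P(1),\qquad r_k(\bar\theta^{(j)}_k-\alpha_k)=\mathcal I_k^{-1}V_k+o_P(1).$$
*In particular, both converge in law to $N(0,\mathcal I_k^{-1})$.*
3. *If $d_k\ge1$ and $T\delta^{k-1}$ stays bounded, then no estimator of $\theta_k$ is consistent on $\Theta$.*

By Le Cam's third lemma and the convolution theorem (van der Vaart, 1998, Chapters 6 and 8), parts 1 and 2 show that both estimators are regular and asymptotically efficient. No minimum speed is required in $r_k\to\infty$. The conclusion for block $k$ holds even when the later blocks cannot be estimated.

**Proof.**

*Step 1: the central limit theorem.* Suppose first that $f_k\in\mathbb H_k$ have compact support. Then $\sum_kG_k(f_k)=L^{-1/2}\int_0^L\psi_t\cdot dW_t$, where $\psi$ is stationary after a fixed time and has finite range of dependence. The ergodic theorem and the martingale central limit theorem give the limit $N(0,\sum_k\|f_k\|^2)$. Since $\|G_k(f)\|_2\le\|f\|$, this extends to all $f_k\in\mathbb H_k$. The joint convergence of the $V_k$ follows.

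*Step 2: the blocks decouple.* For $\theta\in\Theta$, write $u_k=r_k(\theta_k-\alpha_k)$ and
$$\ell_k(\theta_k)=r_kG_k(\gamma_k(\theta_k))-\frac12r_k^2\|\gamma_k(\theta_k)\|^2.$$
For $i<k$ we have $r_k\le\varepsilon r_i$. Hence
$$r_k\|c_k^\theta-c_k^\alpha-\gamma_k(\theta_k)\|\le C\varepsilon\sum_{i<k}|u_i|.$$
By Condition 4.2 and compactness, $\|\gamma_k(\theta_k)\|$ is bounded above and below by positive multiples of $|\theta_k-\alpha_k|$. Theorem 3.2 and (4.1) now show that, with overwhelming probability for each $\theta$,
$$\mathcal L(\theta)=\exp\Big(\sum_{k\le K}\ell_k(\theta_k)+O\big(\sqrt\varepsilon\,(1+|u|^2)\big)\Big)+O(\varepsilon). \tag{4.3}$$
With probability tending to one, this holds on all of $\Theta^\circ$.

*Step 3: each block.* The field $\theta_k\mapsto G_k(\nabla\gamma_k(\theta_k))$ is Lipschitz in every $L^p$, uniformly in $\varepsilon$. By Kolmogorov's criterion it has a version that is Hölder continuous of order $1/2$, with constant $O_P(1)$. Integration along segments gives
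$$\big|G_k(\gamma_k(\theta_k))-(\theta_k-\alpha_k)\cdot V_k\big|\le O_P(1)\,|\theta_k-\alpha_k|^{3/2},$$
uniformly in $\theta_k$. Consequently, for some $\Xi=O_P(1)$,
$$-\Xi|u_k|-C|u_k|^2\le\ell_k(\theta_k)\le\Xi|u_k|-C^{-1}|u_k|^2. \tag{4.4}$$
For $k\in\mathcal K$ we also obtain, uniformly on bounded sets of $u_k$,
$$\ell_k(\theta_k)=u_k\cdot V_k-\frac12u_k\cdot\mathcal I_ku_k+o_P(1). \tag{4.5}$$
Part 1 follows from (4.3) and (4.5).

*Step 4: the exact MLE.* Let $u^\circ$ correspond to the grid point $\theta^\circ$ in (4.2). From (4.2), (4.3) and (4.4) we get $u^\circ=O_P(1)$.

Fix $k\in\mathcal K$. Define $\theta^*$ by replacing the $k$th block of $\theta^\circ$ with a grid point nearest to $\alpha_k+\mathcal I_k^{-1}V_k/r_k$. At both $\theta^\circ$ and $\theta^*$ the exponent in (4.3) is $O_P(1)$, so we may take logarithms. By (4.2),
$$\ell_k(\theta_k^\circ)\ge\ell_k(\theta_k^*)-o_P(1).$$
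Since $r_k\varepsilon^A\to0$, (4.5) turns this into
$$(u_k^\circ-\mathcal I_k^{-1}V_k)\cdot\mathcal I_k\,(u_k^\circ-\mathcal I_k^{-1}V_k)\le o_P(1).$$
Finally $r_k|\hat\theta_k-\theta_k^\circ|\to0$, which proves the claim for $\hat\theta$.

*Step 5: the reduced estimator.* Apply Theorem 3.2(2) with $H'=\bar H^\theta$ and with $H'=\bar H^\alpha$, and subtract. As in Step 2, with probability tending to one,
$$\bar\rho_j(\theta)-\bar\rho_j(\alpha)=\sum_{k\le j}\ell_k(\theta_k)+O\Big(\sqrt\varepsilon\Big(1+\sum_{k\le j}|u_k|^2\Big)\Big)\qquad\text{on }\Theta^\circ.$$
Moments are polynomials in the cumulants, which are bounded and are Lipschitz in $\theta$ in the $L^2$ norm. So (2.6) and (2.7) give
$$\|\bar\rho_j(\theta)-\bar\rho_j(\theta')\|_p\le C_p\,\varepsilon^{-C}|\theta-\theta'|,$$
with an exponent $C$ that does not depend on $p$. By Kolmogorov's criterion, $\bar\rho_j$ has a continuous version. For $A$ large, moving to the nearest grid point changes it by $o_P(1)$. Step 4 now applies with $\bar\rho_j$ in place of $\log\mathcal L$.

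*Step 6: impossibility.* Let $\theta\ne\alpha$ differ from $\alpha$ only in block $k$. By (4.1), $D_K\le C(r_k+\varepsilon)$. If $r_k$ is bounded, Corollary 3.3 keeps $\|\mathbb P_\theta-\mathbb P_\alpha\|_{TV}$ bounded away from one. No estimator of $\theta_k$ can then be consistent at both points. ∎

## 5. Examples

**Example 5.1 (The lifetime of the averaged model).** Compare $H^\alpha$ with the constant signal $\bar h_\alpha$, and suppose that $c_2^\alpha\ne0$ and $K\ge2$. As in (4.1), $D_K=\sqrt{T\delta}\,(\|c_2^\alpha\|+o(1))+o(1)$. If $T\delta\to\tau\in[0,\infty]$, the total variation distance between the true and averaged observation laws therefore tends to
$$2\Phi\big(\tfrac12\sqrt\tau\,\|c_2^\alpha\|\big)-1.$$
The averaged model is indistinguishable from the true one exactly when $T\delta\to0$. Nevertheless, under the hypotheses of Theorem 4.3, its estimator $\bar\theta^{(1)}$ stays efficient for $\theta_1$ at every polynomial horizon with $T\to\infty$.

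Suppose that $h$ is scalar and the generator has an orthonormal eigenbasis, with nonzero eigenvalues $-\lambda_i$ and corresponding coefficients $a_i$ of $h$. Then
$$\|c_2\|^2=\sum_{i,l}\frac{a_i^2a_l^2}{\lambda_i+\lambda_l}.$$
This is the variance $v^2_\theta$ in the central limit theorem of Papanicolaou and Spiliopoulos (2014).

**Example 5.2 (Ornstein–Uhlenbeck signal).** Let $dX_s=\lambda(\mu-X_s)\,ds+\sqrt{2\lambda v}\,dB_s$ and $h(x)=x$, with $\lambda,v>0$. Then $c_1=\mu$, $c_2(\tau)=ve^{-\lambda\tau}$, and the higher cumulants vanish. Condition 4.2 holds with $\theta_1=\mu$ and $\theta_2=(v,\lambda)$. The mean is estimated at rate $\sqrt T$ with variance $1$. The pair $(v,\lambda)$ is estimated at rate $\sqrt{T\delta}$ with covariance
$$\mathcal I_2^{-1}=\begin{pmatrix}4\lambda&4\lambda^2/v\\4\lambda^2/v&8\lambda^3/v^2\end{pmatrix}.$$

**Example 5.3 (Every order occurs).** Fix $2\le k\le K$. Let $X$ be Brownian motion on $\mathbb R/2\pi\mathbb Z$, and let
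$$h_\theta(x)=\cos x+\cos((k-1)x+\theta),$$
with $\theta$ in a compact subinterval of $(0,\pi)$. Expand a stationary moment of order $j$ in complex exponentials. Only terms of total frequency zero survive. A surviving term proportional to $e^{iq\theta}$, $q\ne0$, needs at least $|q|$ factors from the second cosine and $|q|(k-1)$ from the first. Hence $j\ge|q|k$.

Thus $c_1,\dots,c_{k-1}$ do not depend on $\theta$, and $c_k^\theta=f_0+f_1\cos\theta$. Here $f_1>0$, because the characteristic functions of Brownian increments are positive. Every $c_j^\theta$ is a trigonometric polynomial in $\theta$, so Condition 4.2 holds. The phase can be estimated if and only if $T\delta^{k-1}\to\infty$, and $\mathcal I_k=\|f_1\|^2\sin^2\alpha$.

**Example 5.4 (Discrete time).** Let $y_i=x_i+\sigma\xi_i$, $0\le i<L$, where the $\xi_i$ are independent standard normal variables. Let $(x_i)$ be an independent stationary sequence with all moments and superpolynomial strong mixing. This is (2.2) with $H_s=x_{\lfloor s\rfloor}$ and $\varepsilon=1/\sigma$, since the unit increments of $Y$ are sufficient. If the cumulants of two such sequences first differ at order $k\le K$, then
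$$D_K^2\sim\frac{L\sigma^{-2k}}{k!}\sum_{i_2,\dots,i_k\in\mathbb Z}\big|\Delta\operatorname{cum}(x_0,x_{i_2},\dots,x_{i_k})\big|^2.$$
Corollary 3.3 gives the sharp threshold $L\asymp\sigma^{2k}$ for telling them apart, together with the exact error of the best test. This applies to finite-state, irreducible and aperiodic hidden Markov chains in high noise.

## 6. Conclusions and Future Work

On polynomial time horizons, a fast signal observed in white noise reveals its cumulant of order $k$ at noise level $(T\delta^{k-1})^{-1/2}$. This determines when the averaged model fails, which parameters can be estimated, and the optimal covariance. The polynomial contrast (3.3) attains the same limit as the exact likelihood.

Three extensions are not treated here. We do not allow $T$ to grow faster than every power of $1/\delta$. Corollary 3.3 is uniform over finite subfamilies of fixed size, and does not assert equivalence of the whole nonparametric experiment. Finally, a hidden slow component, as in Papanicolaou and Spiliopoulos (2017), falls outside Condition 2.1, because the filter then has memory of order one in the original time scale.

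## Appendix A. Proof of Theorem 3.1

Put $\lambda=\varepsilon R^{3/2}$, so that $\lambda\le\sqrt\varepsilon$. Let $y$ denote the increments of $Y$ on $I_t$, and let
$$Z=\exp\Big(\varepsilon\int_{I_t}H_s\cdot dY_s-\frac{\varepsilon^2}2\int_{I_t}|H_s|^2ds\Big).$$
Under $d\mathbb P^\dagger=Z^{-1}d\mathbb P$, the path $y$ is Brownian. It is independent of the pair formed by $H$ and $W|_{[0,(t-R)^+]}$, whose law is unchanged. By Bayes' formula,
$$F_t=U_t/\Gamma_t,\qquad \Gamma_t=\mathbb E^\dagger[Z\mid y],\qquad U_t=\mathbb E^\dagger[H_tZ\mid y].$$
The function $\Gamma_t$ is the density of the law of $y$ with respect to Wiener measure. By Jensen's inequality, all its positive and negative moments under Wiener measure are bounded.

**Proof of part 1.** If $t\le R$, then $F_t=\pi_t$. Let $t>R$. Under $\mathbb P^\dagger$, adjoin an independent copy $\check H$ of $H$, and form $\check Z$ from $\check H$ and the same $y$. For any $\mathcal Y_t$-measurable vector $\varphi$ with $|\varphi|\le1$,
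$$\mathbb E\big[\Gamma_t\,\varphi\cdot(\pi_t-F_t)\big]=\mathbb E\big[\Gamma_t\,\varphi\cdot(H_t-F_t)\big]=\mathbb E^\dagger\big[Z\check Z\,\varphi\cdot(H_t-\check H_t)\big]. \tag{A.1}$$

Fix an integer $N$ and divide $I_t$ into $N$ equal intervals. Factor accordingly:
$$Z\check Z=\prod_{i=1}^N(1+\zeta_i),\qquad \|\zeta_i\|_{L^p(\mathbb P^\dagger)}\le C_p\lambda.$$
Given $y$, the variable $\zeta_i$ is a symmetric function of the restrictions of $H$ and $\check H$ to the $i$th interval. Expand the product over subsets $S\subset\{1,\dots,N\}$. By Hölder's inequality, the full set contributes at most $C_NR\lambda^N$ to (A.1).

Every other $S$ omits some index $l$. Its contribution is $\mathbb E^\dagger[\xi\cdot\xi']$, where
$$\xi=\varphi\prod_{i\in S,\ i<l}\zeta_i,\qquad \xi'=(H_t-\check H_t)\prod_{i\in S,\ i>l}\zeta_i.$$
Condition on $y$. Then $\xi'$ has mean zero, because it changes sign when $H$ and $\check H$ are exchanged. It depends only on $(H,\check H)$ after the $l$th interval. The variable $\xi$ depends only on $(H,\check H)$ before that interval and on $W|_{[0,t-R]}$.

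The mixing coefficient between these two σ-fields is at most $2M_q(R/N)^{-q}$ for every $q$. Apply (2.4) given $y$, and then integrate over $y$. The contribution of $S$ is $O(\varepsilon^\infty)$.

Since $N$ is arbitrary, taking $\varphi$ parallel to $\pi_t-F_t$ gives
$$\mathbb E\big[\Gamma_t|\pi_t-F_t|\big]=O(\varepsilon^\infty).$$
Now $\mathbb E\Gamma_t^{-1}=1$ and $|\pi_t-F_t|\le2R$. By Cauchy–Schwarz,
$$\mathbb E|\pi_t-F_t|^2\le(2R)^{3/2}\,\mathbb E|\pi_t-F_t|^{1/2}\le(2R)^{3/2}\big(\mathbb E[\Gamma_t|\pi_t-F_t|]\big)^{1/2}=O(\varepsilon^\infty).$$
By (2.9) and the innovation representation,
$$\mathbb E\log\frac{\Lambda_H}{\tilde\Lambda_H}=\frac{\varepsilon^2}2\int_0^L\mathbb E|\pi_t-F_t|^2dt=O(\varepsilon^\infty).$$
Pinsker's inequality gives the $L^1$ bound. ∎

**Proof of part 2.** We first work under Wiener measure, with all iterated integrals restricted to $I_t$. Averaging the chaos expansion $Z=\sum_j\varepsilon^jJ_j^Y(H^{\otimes j})$ over $H$ gives
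$$\Gamma_t=1+\sum_{j\ge1}\varepsilon^jJ_j^Y(\mathsf m_j),\qquad U_t=\sum_{j\ge0}\varepsilon^jJ_j^Y(\mathsf m_{j+1}(t,\cdot)).$$
Since $|H|\le R$, (2.6) bounds the $L^p$ norm of the $j$th term of either series by $R\,(C_p\lambda)^j/\sqrt{j!}$. The tail starting at index $j\le K+1$ is therefore $O_\prec(\varepsilon^j)$.

Let $g_t^Y$ be $g_t$ with $Y$ in place of $W$. By (3.2),
$$\varepsilon\,\Delta U_t=g_t^Y+O_\prec(\varepsilon w_t+\varepsilon^{K+1}),\qquad \Delta\Gamma_t\prec w_t+\varepsilon^{K+1}.$$
Also $g_t^Y\prec w_t$ and $|F_t|\le R$. The bound on the negative moments of $\Gamma'_t$ gives $1/\Gamma'_t=1+O_\prec(\varepsilon)$. Hence
$$\varepsilon(F_t'-F_t)=\frac{\varepsilon\,\Delta U_t-\varepsilon F_t\,\Delta\Gamma_t}{\Gamma'_t}=g_t^Y+O_\prec\big(\varepsilon(w_t+\varepsilon^K)\big).$$
Both sides are functions of $y$, whose density $\Gamma_t$ is bounded in $L^2$. By Cauchy–Schwarz, the estimate remains valid when $Y$ is generated by $H$. In that case (2.7) gives $g_t^Y-g_t\prec\varepsilon w_t$. ∎

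## Appendix B. Integrals of Local Functionals

**Lemma B.1.** *Let $H\in\mathcal H$. Let $(\xi_t)_{t\le L}$ be a measurable process such that $\xi_t$ is a function of $H|_{I_t}$ and of the increments of $W$ on $I_t$. Suppose that, for each $p$, $\sup_t\|\xi_t\|_p$ is bounded by a power of $1/\varepsilon$. Then, for even $p$,*
$$\Big\|\int_0^L(\xi_t-\mathbb E\xi_t)\,dt\Big\|_p\le C_p\Big(R\int_0^L\|\xi_t\|_p^2\,dt\Big)^{1/2}+O(\varepsilon^\infty).$$

**Proof.** Let $\Xi_i$ be the integral of $\xi_t-\mathbb E\xi_t$ over $Q_i=[iR,(i+1)R]\cap[0,L]$. Split the indices into residue classes modulo $3$. Within a class, the variables depend on time intervals that are at least $R$ apart.

Expand the $p$th power of the sum over one class. There are polynomially many terms. By repeated use of (2.4), each mixed moment factorizes up to $O(\varepsilon^\infty)$. Up to such an error, the $p$th moment thus equals the one for independent copies of the $\Xi_i$.

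The Marcinkiewicz–Zygmund and Minkowski inequalities bound the $L^p$ norm of that independent sum by $C_p(\sum_i\|\Xi_i\|_p^2)^{1/2}$. Finally, $\|\Xi_i\|_p^2\le4R\int_{Q_i}\|\xi_t\|_p^2\,dt$. ∎

## Appendix C. Continuity of the Likelihood in the Parameter

The laws of $X$ may be mutually singular when $\sigma$ depends on $\theta$. We therefore use a coupling with a feedback control, in the spirit of Kulik and Scheutzow (2018). Working with roots of the likelihood follows Ibragimov and Has'minskii (1981).

**Lemma C.1.** *Under Condition 2.2, for $p\ge2$, $L\ge1$ and $\varepsilon\le1$,*
$$\int\big|\Lambda_\theta^{1/p}-\Lambda_{\theta'}^{1/p}\big|^p\,d\mathbb P^*\le C_p\big(L|\theta-\theta'|\big)^{p/2}.$$

**Proof.** We use the inequality $|a^{1/p}-b^{1/p}|^p\le|a-b|$ for $a,b\ge0$. It shows that the left side is at most $2$, so we may assume $0<\chi:=|\theta-\theta'|\le1$.

Let $(X,Y)$ follow the model with parameter $\theta$. In the periodic case, lift $X$ to $\mathbb R^m$. Define
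$$dX_s'=b_{\theta'}(X_s')\,ds+\lambda(X_s-X_s')\,ds+\sigma_{\theta'}(X_s')\,dB_s,\qquad X_0'=X_0.$$
For $e=X-X'$, the Itô formula and Young's inequality give
$$\frac d{ds}\mathbb E|e_s|^{2p}\le(C_p-2p\lambda)\,\mathbb E|e_s|^{2p}+C_p\chi^{2p},$$
with $C_p$ independent of $\lambda$. Choosing a large constant $\lambda$, we get $\sup_s\|e_s\|_{2p}\le C\chi$.

Put
$$v_s=\Big(\lambda\,\sigma_{\theta'}(X'_s)^{-1}e_s,\ \ \varepsilon\big(h_\theta(X_s)-h_{\theta'}(X_s')\big)\Big).$$
Then $\|v_s\|_{2p}\le C\chi$. The pair $(X',Y)$ solves the equations with parameter $\theta'$, driven by $(B,W)+\int v\,ds$. Define
$$\tau=L\wedge\inf\Big\{s:\int_0^s|v|^2\ge\chi\Big\},\qquad \varrho=\exp\Big(-\int_0^\tau v\cdot d(B,W)-\frac12\int_0^\tau|v|^2ds\Big).$$
Markov's inequality gives $\mathbb P(\tau<L)\le C(L\chi)^p$. Since $\int_0^\tau|v|^2\le\chi\le1$, the variable $\varrho$ is a probability density, with $\|\varrho\|_2\le C$ and $\|\varrho^{1/p}-1\|_p\le C\sqrt\chi$.

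Let $\Lambda^\sharp$ be the density, with respect to $\mathbb P^*$, of the law of $Y$ under $\varrho\,d\mathbb P$. By Girsanov's theorem and pathwise uniqueness, under that measure $Y$ coincides on $\{\tau=L\}$ with a process of law $\mathbb P_{\theta'}$. Therefore
$$\int\big|(\Lambda^\sharp)^{1/p}-\Lambda_{\theta'}^{1/p}\big|^pd\mathbb P^*\le\int|\Lambda^\sharp-\Lambda_{\theta'}|\,d\mathbb P^*\le2\,\mathbb E[\varrho\,\mathbf 1_{\tau<L}]\le C(L\chi)^{p/2}.$$
On the other hand, $\Lambda^\sharp/\Lambda_\theta=\mathbb E[\varrho\mid Y]$, and the function $x\mapsto|x^{1/p}-1|^p$ is convex. By Jensen's inequality,
$$\int\big|(\Lambda^\sharp)^{1/p}-\Lambda_\theta^{1/p}\big|^pd\mathbb P^*\le\mathbb E|\varrho^{1/p}-1|^p\le C\chi^{p/2}.$$
The triangle inequality in $L^p(\mathbb P^*)$ completes the proof. ∎
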